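\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\wD}{\widetilde D}
\newcommand{\wK}{\widetilde K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Measurable maps preserving distance one]{Measurable maps preserving distance one\\ on strictly convex spaces}
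\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bijective step-isometry of a Banach space preserves the distance one in both directions, and the rigidity theory of such maps rests on this two-sided information. Aleksandrov asked in 1970 on which normed spaces a map must be an isometry if it merely sends pairs at distance one to pairs at distance one.

We solve this problem for measurable maps on all finite-dimensional strictly convex spaces. If $X$ is such a space and $\dim X\ge2$, then every Lebesgue measurable map $f:X\to X$ that preserves distance one is a surjective affine isometry. The map is not assumed to be continuous, injective or surjective, and the norm need not be smooth. In particular, the theorem holds on $\ell_p^d$ for $1<p<\infty$ and every $d\ge2$.

We also prove a stable version. It yields a rigidity theorem, with no regularity assumption, for maps on dense subsets that preserve distance one asymptotically. The proof places all measurable solutions in one compact convex semigroup and determines its minimal idempotents.
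\end{abstract}
\maketitle

\section{Introduction}

Mazur and Ulam \cite{MU} proved in 1932 that a surjective isometry between real normed spaces is affine. Much later work asks how little of the metric a map has to respect before it is forced to be an isometry. One source of such questions is the random geometric graph of Bonato and Janssen \cite{BJ}, whose isomorphisms retain only the integer parts of distances. An older source is the unit distance graph, in which two points are adjacent when their distance is exactly one.

\begin{definition}
Let $X$ be a real normed space. A map $f:X\to X$ is a \emph{step-isometry} if $\lfloor\norm{f(x)-f(y)}\rfloor=\lfloor\norm{x-y}\rfloor$ for all $x,y\in X$. It \emph{preserves distance one} if
\[
\norm{x-y}=1\quad\Longrightarrow\quad\norm{f(x)-f(y)}=1 .
\]
If the converse implication holds as well, then $f$ preserves distance one \emph{in both directions}.
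\end{definition}

The theory divides according to whether two-sided information is available.

\subsection{Step-isometries and two-sided conditions}

A bijective step-isometry preserves distance one in both directions \cite{BWZ}. Conversely, Rassias and \v Semrl \cite{RS} showed that, in dimension at least two, a surjection preserving distance one in both directions preserves all integer distances and changes every distance by less than one. In finite dimensions, Balister, Bollob\'as, Gunderson, Leader and Walters described all bijective step-isometries. Their work gives the following.

\begin{theorem}[\cite{BBGLW}]\label{thm:BBGLW}
Every bijective step-isometry of a strictly convex space $X$ with $2\le\dim X<\infty$ is an affine isometry.
\end{theorem}

Balogh, Walters and Zs\'ak \cite{BWZ} extended this to strictly convex reflexive spaces. Wang, Tang and Luo \cite{WTL} treated complex spaces, $\ell_1$, and strictly convex spaces with separable dual. They also proved that bijective step-isometries of Banach spaces are homeomorphisms. Their rigidity proofs begin by placing the map within bounded distance of a linear isometry. This is possible because a step-isometry controls large distances from below as well as from above.

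\subsection{One distance in one direction}

A map that preserves distance one obeys no evident lower bound, and its range could even be finite. In Euclidean space it is nevertheless rigid.

\begin{theorem}[\cite{BQ}]\label{thm:BQ}
For $d\ge2$, every map of $\ell_2^d$ into itself that preserves distance one is an affine isometry.
\end{theorem}

Aleksandrov \cite{Al} raised the problem of extending this theorem of Beckman and Quarles to other spaces. Some condition on the norm is needed: the map $(x_i)\mapsto(\lfloor x_i\rfloor)$ preserves distance one on $\ell_\infty^d$. The usual condition is strict convexity.

\begin{question}\label{q:Al}
Let $X$ be strictly convex, with $2\le\dim X<\infty$. Must a map $f:X\to X$ that preserves distance one be an isometry?
\end{question}

Benz and Berens \cite{BB} obtained a positive answer when a second, integer, distance is also preserved. Geh\'er \cite{Ge} answered the question positively in dimension two, and observed that all the non-Euclidean spaces for which the original problem had been solved were planes. We know of no published result for a non-Euclidean strictly convex space of higher dimension.

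The proof of Theorem~\ref{thm:BQ} uses rigid finite configurations, which are hard to find in a general norm. Indeed, Alon, Buci\'c and Sauermann \cite{ABS} showed that the unit distance graph of a typical norm is very sparse, and Alon, Buci\'c and Davies \cite{ABD} showed that its chromatic number is at most linear in the dimension. Their colourings are non-constructive. On the other hand, it has been known since Falconer's work \cite{Fa} that measurability imposes strong constraints on colourings of unit distance graphs.

Our main result, Theorem~\ref{thm:main}, is that \emph{Question~\ref{q:Al} has a positive answer for every Lebesgue measurable map, in every dimension and for every strictly convex norm}. It contains Theorem~\ref{thm:BBGLW}, because a bijective step-isometry is continuous and preserves distance one. We make no claim about non-measurable maps.

The idea is to study a solution that collapses as much as possible, in analogy with the core of a finite graph \cite{HN}. Measurable solutions are not closed under weak limits, so we allow their values to be probability measures. The paper is organised as follows.

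Section~\ref{sec:kernels} introduces these measure-valued solutions and proves that they are closed under limits and composition. This uses the compactness of spherical averaging, which plays a similar role in \cite{DP}.

Section~\ref{sec:discrete} rules out solutions with finite or periodic discrete range. One step there resembles the self-correction argument of \cite{BLR}.

Section~\ref{sec:idempotent} constructs a minimal idempotent among the stationary random solutions. The semigroup argument is classical in spirit; compare \cite{dLG}.

Section~\ref{sec:structure} determines the structure of this idempotent and shows that it consists of isometries.

Section~\ref{sec:rigidity} removes stationarity and proves the main theorem, its stable version and the application to dense subsets.

\section{Main lemmas on kernels preserving distance one}\label{sec:kernels}

From now on $X$ is a real strictly convex normed space of dimension $2\le d<\infty$. We write $B$ for its closed unit ball, $S$ for its unit sphere and $B(x,r)$ for open balls. Lebesgue measure is normalised by $|B|=1$. We fix an auxiliary Euclidean norm $|\cdot|_2$ and let $\sigma$ be the corresponding normalised surface measure on $S$.

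\begin{lemma}\label{lem:basic}
\textup{(i)} For every integer $n\ge2$, each vector of norm at most $n$ is a sum of $n$ unit vectors.

\textup{(ii)} The measure $\sigma*\sigma$ is absolutely continuous. Hence $\widehat\sigma(\xi)\to0$ as $\xi\to\infty$.
\end{lemma}

\begin{proof}
(i) If $\norm h\le2$, then $\norm{h-u}$ takes the value $1$ on the connected set $S$. For $n>2$, subtract a unit vector in the direction of $h$ and use induction.

(ii) The addition map $S\times S\to X$ is Lipschitz. Its differential is onto wherever the two tangent hyperplanes exist and differ. By strict convexity this holds at almost every pair. The coarea formula gives absolute continuity, and the Riemann--Lebesgue lemma applies to $\widehat\sigma^{\,2}$.
\end{proof}

A \emph{kernel} is a measurable map $\kappa$ from $X$ to the Borel probability measures on $X$, defined up to null sets, whose supports are uniformly bounded on bounded sets. A locally bounded measurable map $g$ is identified with the kernel $x\mapsto\delta_{g(x)}$. The \emph{range} of $\kappa$ is the smallest closed set containing $\supp\kappa(x)$ for almost every $x$. For $\varphi\in C(X)$ put
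\[
\kappa_\varphi(x,x')=\iint\varphi(y'-y)\,\kappa(x)(dy)\,\kappa(x')(dy').
\]
On bounded sets, $\varphi(y'-y)$ is a uniform limit of finite sums of products $a(y)b(y')$. Since translation is continuous in $L^1$, the function
\begin{equation}\label{eq:cont}
h\longmapsto\int\rho(x)\,\kappa_\varphi(x,x+h)\,dx
\end{equation}
is continuous for every bounded measurable $\rho$ of compact support.

We say that the \emph{$h$-increments} of $\kappa$ have a given property if, for almost every $x$, all elements of $\supp\kappa(x+h)-\supp\kappa(x)$ have it. By the continuity of \eqref{eq:cont}, a condition $\Phi(h,w)=0$ on the $h$-increments $w$, with $\Phi$ continuous, passes to limits in $h$. It therefore suffices to check such conditions for a countable dense set of vectors $h$. We use this without further comment.

\begin{definition}
A kernel is \emph{admissible} if its $u$-increments lie in $S$ for every $u\in S$.
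\end{definition}

By Lemma~\ref{lem:basic}(i), the $h$-increments $w$ of an admissible kernel satisfy
\begin{equation}\label{eq:upper}
\norm w\le2\ \text{ if }\norm h\le2,\qquad\text{and}\qquad\norm w\le\norm h+2\ \text{ for all }h.
\end{equation}
The next lemma is a version of the argument of \cite{BB}.

\begin{lemma}\label{lem:straight}
Let $\kappa$ be admissible, let $u\in S$, and suppose that the $2u$-increments of $\kappa$ have norm $2$. Then $\kappa$ is a map $g$, and $g(x+u)-g(x)$ equals a fixed unit vector almost everywhere. If the hypothesis holds for all $u\in S$, then $\kappa$ is a surjective affine isometry.
\end{lemma}

\begin{proof}
For almost every $x$ and all $y_j\in\supp\kappa(x+ju)$, strict convexity gives $y_2-y_1=y_1-y_0$. Thus the supports are singletons, and $a(x)=g(x+u)-g(x)$ satisfies $g(x+mu)=g(x)+ma(x)$ for all integers $m$. By \eqref{eq:upper}, $m(a(x')-a(x))$ is bounded in $m$ for almost every pair $(x,x')$. So $a$ is constant.

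If this holds for all $u$, then for each $h$ the difference $g(x+h)-g(x)$ is a constant $\lambda(h)$ almost everywhere. The map $\lambda$ is additive and locally bounded, hence linear. It sends $S$ into $S$, so it is an isometry, and $g-\lambda$ is constant.
\end{proof}

We write $\kappa_n\to\kappa$ if $\int\rho(x)\int a\,d\kappa_n(x)\,dx\to\int\rho(x)\int a\,d\kappa(x)\,dx$ for all $a\in C(X)$ and all bounded measurable $\rho$ of compact support. This is the usual convergence of Young measures. The kernels obeying a common local bound on their supports form a compact metrizable space.

\begin{lemma}\label{lem:compact}
Let $\kappa_n\to\kappa$, with a common local bound on the supports. Suppose that for every $u\in S$ the $u$-increments $w$ of $\kappa_n$ satisfy $|\norm w-1|\le\delta_n$, where $\delta_n\to0$. Then $\kappa$ is admissible.
\end{lemma}

\begin{proof}
Let $\varphi(w)=|\norm w-1|$ and $0\le\rho\in C_c(X)$. We claim that
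\[
\iint\rho(x)\,(\kappa_n)_\varphi(x,x+u)\,d\sigma(u)\,dx\longrightarrow\iint\rho(x)\,\kappa_\varphi(x,x+u)\,d\sigma(u)\,dx .
\]
After approximating $\varphi(y'-y)$ by sums of products, it suffices to treat integrals $\int\rho\,a_n\,(\sigma*b_n)$, where $a_n$ and $b_n$ converge weakly in $L^2$ of a bounded set. By Lemma~\ref{lem:basic}(ii), convolution with $\sigma$ is compact on that space, and the claim follows. The limit is $0$. So the $u$-increments of $\kappa$ lie in $S$ for $\sigma$-almost every $u$, and hence for every $u\in S$.
\end{proof}

For kernels $\kappa,\kappa'$ and $t\in X$, define
\[
(\kappa'\circ_t\kappa)(x)=\int\kappa'(y+t)\,\kappa(x)(dy).
\]

\begin{lemma}\label{lem:compose}
If $\kappa$ and $\kappa'$ are admissible, then $\kappa'\circ_t\kappa$ is well defined and admissible for almost every $t$.
\end{lemma}

\begin{proof}
By Fubini's theorem, changing $\kappa'$ on a null set does not affect the composition for almost every $t$. Fix $u\in S$. For almost every $x$ and all $y\in\supp\kappa(x)$, $y'\in\supp\kappa(x+u)$, we have $y'-y\in S$. So $\supp\kappa'(y'+t)-\supp\kappa'(y+t)\subset S$ for almost every $t$. Apply Fubini's theorem again, for a countable dense set of vectors $u$.
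\end{proof}

\section{Maps with discrete range}\label{sec:discrete}

In this section we exclude admissible maps with finite or periodic discrete range. The geometric input is a lemma on partitions.

\begin{lemma}\label{lem:partition}
Let $U\subset S$ be finite and symmetric. Let $(O_i)$ be sets of positive measure that partition $X$ up to a null set, and assume that only finitely many of them meet any bounded set in positive measure. Suppose that for all $i\ne j$ there is a set $I_{ij}\subset U$, contained in no open half-space $\{\ell<0\}$ with $\ell\in X^*$, such that
\[
|O_i\cap(O_j-h)|=0\qquad(u\in I_{ij},\ h\in S-u).
\]
Then the partition has only one member.
\end{lemma}

\begin{proof}
Replace each $O_i$ by its set of density points. The hypothesis then holds pointwise:
\begin{equation}\label{eq:avoid}
t\in O_i,\quad u\in I_{ij},\quad h\in S-u\quad\Longrightarrow\quad t+h\notin O_j .
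\end{equation}
Let $C_u$ be the tangent cone of $B$ at $u$. As $r\to0$, the surfaces $(S-u)/r$ converge locally to $\partial C_u$.

\smallskip
\emph{Step 1: measures on $S-u$.}
For each $u\in U$, choose a point of $\partial C_u$ of norm less than $1/2$ at which $C_u$ has a unique supporting hyperplane $\Pi_u$. Then $u+\Pi_u$ supports $B$. By strict convexity, $\Pi_u\ne\Pi_{u'}$ unless $u'=\pm u$.

Near the chosen point, the supporting hyperplanes of $(B-u)/r$ are almost parallel to $\Pi_u$. So, given $\theta>0$, there is $c>0$ such that for all small $r$ the set $(S-u)\cap B(0,r)$ contains the graph of a $\theta$-Lipschitz function on a ball of radius $cr$ in $\Pi_u$. Let $m_u$ be the image on this graph of normalised Lebesgue measure. We make the choices so that $m_{-u}$ is the reflection of $m_u$.

By Lemma~\ref{lem:basic}(ii), $m_u*m_u$ is absolutely continuous. If $\theta$ is small enough, then also
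\begin{equation}\label{eq:transversal}
m_u*m_{u'}\ \text{ has density at most }Cr^{-d}\qquad(u'\ne\pm u).
\end{equation}
Here and below, constants do not depend on $r$. To see \eqref{eq:transversal}, foliate the first graph by curves lying over lines parallel to a fixed vector of $\Pi_u\setminus\Pi_{u'}$. Addition is uniformly bi-Lipschitz on the product of such a curve with the second graph. Integrating over the curves gives the bound.

\smallskip
\emph{Step 2: each $O_i$ is open.}
After a translation, assume that $0\in O_i$. Then $\eta=r^{-d}|B(0,7r)\setminus O_i|$ tends to $0$ with $r$. Put
\[
Z_u=\{t:\ t+h\notin O_i\text{ for $m_{-u}$-almost every }h\}.
\]
By \eqref{eq:avoid}, $O_j\subset Z_u$ whenever $u\in I_{ij}$. For $t\in B(0,4r)$ and $u'\ne\pm u$, \eqref{eq:transversal} gives
\begin{equation}\label{eq:fewbad}
m_u\{h:t+h\in Z_{u'}\}\le(m_u*m_{-u'})\{h:t+h\notin O_i\}\le C\eta .
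\end{equation}

Call a point \emph{$u$-regular} if it lies in some $O_j$ and in no $Z_{u'}$ with $u'\ne\pm u$. If a $u$-regular point lies in $O_j$ with $j\ne i$, then $I_{ij}\subset\{u,-u\}$, and the half-space condition forces $I_{ij}=\{u,-u\}$. Hence, by \eqref{eq:avoid},
\begin{equation}\label{eq:same}
\text{two $u$-regular points differing by an element of $S-u$ are both in $O_i$ or both outside it.}
\end{equation}

Let $h_1,\dots,h_4$ be independent with law $m_u$, and put $b_u(t)=\mathbb P(t+h_1+h_2\in O_i)$. This function is continuous, because $m_u*m_u$ is absolutely continuous. For almost every $t\in B(0,r)$, \eqref{eq:fewbad} shows that each nonempty partial sum $t+\sum_{k\in J}h_k$ is $u$-regular with probability at least $1-C'\eta$. Apply \eqref{eq:same} along the sets
\[
J=\{1,2\},\ \{1,2,3\},\ \{1,2,3,4\},\ \{2,3,4\},\ \{3,4\}.
\]
The first and last points are independent, so $2b_u(1-b_u)\le5C'\eta$ on $B(0,r)$. The average of $1-b_u$ over $B(0,r)$ is at most $\eta$. By continuity, $b_u>1/2$ throughout $B(0,r)$ when $r$ is small.

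Now let $t\in O_j\cap B(0,r)$ with $j\ne i$, and choose $u$ with $-u\in I_{ij}$. Then $t+h_1\notin O_i$ by \eqref{eq:avoid}. For almost every such $t$, \eqref{eq:same} gives $b_u(t)\le2C'\eta<1/2$. So $O_j\cap B(0,r)$ is null for all $j\ne i$. Every point of $B(0,r)$ is therefore a density point of $O_i$.

\smallskip
\emph{Step 3: a touching argument.}
Choose a convex body $Q$ with $C^1$ boundary that has a facet with outer normal $n$ whenever $\pm n$ is the normal of $B$ at a smooth point belonging to $U$. The sum of a suitable polytope and a Euclidean ball will do.

Suppose that $O_i\ne X$. Place a small homothetic copy of $Q$ in $O_i$, and dilate it until it first meets the complement. We may thus assume that $\operatorname{int}Q\subset O_i$ and that some $z\in\partial Q$ is not in $O_i$. As $z$ is not a density point of $O_i$, it lies in the closure of some $O_j$ with $j\ne i$. Let $n\in X^*$ be the outer normal of $Q$ at $z$, and let $u_0$ be the unique point of $B$ at which $n$ is maximal.

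We claim that for each $u\in U\setminus\{u_0\}$ there is $h\in S-u$ with $z-h\in\operatorname{int}Q$. If some $a\in\partial C_u$ has $n(a)>0$, take $h=sa+o(s)$ with $s>0$ small.

Otherwise $\partial C_u\subset\{n\le0\}$. If $C_u$ were not a half-space, it would be the convex hull of its boundary, and we would have $u=u_0$. Hence $C_u=\{n\ge0\}$. So $u$ is a smooth point, and $z$ lies in a facet of $Q$ with normal $n$. Choose $a\in\ker n\setminus\{0\}$ such that $z-a$ is in the relative interior of this facet, and fix $\nu$ with $n(\nu)=1$. For small $s>0$, the surface $S-u$ contains a point $h=sa+\varepsilon(s)\nu$ with $\varepsilon(s)=o(s)$, and $\varepsilon(s)>0$ by strict convexity. For small $\delta>0$, the point $z-a-\delta\nu$ is interior to $Q$. When $s$ is small, $z-h$ lies in the relative interior of the triangle with vertices $z$, $z-a$, $z-a-\delta\nu$. This proves the claim.

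For $t\in O_j$ close to $z$ we now have $t-h\in O_i$, so $u\notin I_{ij}$ by \eqref{eq:avoid}. Thus $I_{ij}\subset\{u_0\}$, which contradicts the half-space condition.
\end{proof}

\begin{proposition}\label{prop:discrete}
There is no admissible map $g$ with locally finite range $K$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The set $K$ is finite.
\item[(b)] For some $v\in S$ and some sign, $g(x+v)=g(x)\pm v$ almost everywhere, and $K$ lies within bounded distance of $\R v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $g$ exists. Regard $K$ as a graph, with $k\sim k'$ when $\norm{k-k'}=1$. Each vertex is a value of $g$ on a set of positive measure, so $K$ is connected by Lemma~\ref{lem:basic}(i). In case (b), $K$ is a finite union of cosets of $\Z v$. In both cases the edges of $K$ determine a finite symmetric set $U\subset S$ of differences.

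For almost every $t$, the map $\alpha_t(k)=g(t+k)$ is an endomorphism of $K$, that is, it sends edges to edges. It is determined by its values at a fixed finite set of vertices. So only finitely many maps $\alpha_t$ occur as $t$ ranges over a bounded set.

We first pass to a core. Fix $o\in K$. The endomorphisms fixing $o$ form a compact topological monoid $M$ under pointwise convergence. Such a monoid contains an idempotent $r$ for which $rMr$ is a group \cite{HS}. Put $\Gamma=r(K)$. This graph is connected, and every endomorphism of $\Gamma$ fixing $o$ is bijective.

Let $\beta_t=r\circ\alpha_t|_\Gamma$. Given $k,k'\in\Gamma$, we have $\beta_t(k)=k'$ for a set of $t$ of positive measure. Thus any endomorphism of $\Gamma$ can be followed by some $\beta_t$ so as to fix $o$, and is therefore injective. Since any vertex can be mapped to any other, all degrees in $\Gamma$ are equal. An injective endomorphism of a connected regular graph of finite degree is onto. So every endomorphism of $\Gamma$ is bijective.

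Partition $X$ into the sets $O_\beta=\{t:\beta_t=\beta\}$ of positive measure. For $\beta\ne\beta'$ put
\[
I_{\beta\beta'}=\{k'-k:\ k,k'\in\Gamma,\ k\sim k',\ \beta(k)\not\sim\beta'(k')\}.
\]
Let $u=k'-k$ belong to this set and let $h\in S-u$. Then $g(t+k)\sim g(t+h+k')$ for almost every $t$. Hence $|O_\beta\cap(O_{\beta'}-h)|=0$.

Suppose that $I_{\beta\beta'}\subset\{\ell<0\}$. Perturbing $\ell$, we may assume that it is injective on $\Gamma$. For $c\in\R$, consider the map equal to $\beta$ on $\{\ell\le c\}$ and to $\beta'$ on $\{\ell>c\}$. An edge $k\sim k'$ with $\ell(k)\le c<\ell(k')$ has $k'-k\notin I_{\beta\beta'}$. So this map is an endomorphism, and hence a bijection. It follows that $\beta$ and $\beta'$ have the same image on $\Gamma\cap\{\ell>c\}$ for every $c$. This forces $\beta=\beta'$, a contradiction.

By Lemma~\ref{lem:partition}, $\beta_t$ is almost everywhere constant. Then so is $r(g(t+o))$. This is impossible, since $r(g(x))\sim r(g(x+u))$ for $u\in S$ and almost every $x$.
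\end{proof}

\section{Stationary kernels and a minimal idempotent}\label{sec:idempotent}

Call a kernel \emph{normalised} if $\int_B\int y\,\kappa(x)(dy)\,dx=0$. Every kernel can be normalised by translating its values. Let $\Omega$ be the space of normalised admissible kernels. By \eqref{eq:upper} and Lemma~\ref{lem:compact}, it is compact and metrizable. The group $X$ acts continuously on $\Omega$: the kernel $\theta_h\kappa$ is the normalisation of $\kappa(\cdot+h)$.

A \emph{stationary law} is a Borel probability measure $\mu$ on $\Omega$ that is invariant under this action. It defines a Markov operator on $C(X)$ by
\[
P_\mu\varphi(h)=\int_\Omega\int_B\kappa_\varphi(x,x+h)\,dx\,d\mu(\kappa).
\]
The function $P_\mu\varphi$ is continuous by \eqref{eq:cont}. By stationarity, $B$ may be replaced by any translate. We write $P_\mu(h,\cdot)$ for the associated probability measure, which is supported in $(\norm h+2)B$. Let $\cP$ be the set of all these operators, with the topology given by the functionals $P\mapsto\int\rho\,P\varphi$, where $\rho\in C_c(X)$ and $\varphi\in C(X)$.

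\begin{lemma}\label{lem:semigroup}
The set $\cP$ is compact, convex and closed under products. For each $Q\in\cP$, the map $P\mapsto PQ$ is continuous and affine.
\end{lemma}

\begin{proof}
The stationary laws form a compact convex set, and $\mu\mapsto P_\mu$ is affine and continuous.

Given stationary laws $\mu,\nu$, choose independently $\kappa$ with law $\mu$, $\kappa'$ with law $\nu$, and $t$ uniformly in $B$. By Lemma~\ref{lem:compose}, the normalisation of $\kappa'\circ_t\kappa$ lies in $\Omega$. Translating the values of $\kappa$ does not change its conditional law, because $\nu$ is stationary. Since $\mu$ is stationary too, the composition has a stationary law. Averaging first over $\kappa'$ and $t$ shows that the associated operator is $P_\mu P_\nu$.

The last assertion holds because $Q\varphi\in C(X)$.
\end{proof}

\begin{proposition}\label{prop:idempotent}
There is $E\in\cP$ with the following properties, where
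\[
D=\overline{\bigcup_{h\in X}\supp E(h,\cdot)} .
\]
\begin{enumerate}
\item[(i)] If $Q\in\cP$, $w\in D$ and $w'\in\supp Q(w,\cdot)$, then $E(w',\cdot)=E(w,\cdot)$.
\item[(ii)] The set $D_0=\{w\in D:w\in\supp E(w,\cdot)\}$ is dense in $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a minimal nonempty compact convex set $\mathcal I\subset\cP$ with $\cP\mathcal I\subset\mathcal I$. For $Q\in\mathcal I$, the continuous affine map $P\mapsto PQ$ of $\mathcal I$ has a fixed point. Its fixed points form a set of the same kind as $\mathcal I$, so they exhaust $\mathcal I$. Thus $PQ=P$ for all $P,Q\in\mathcal I$. Any $E\in\mathcal I$ therefore satisfies
\[
E^2=E,\qquad EQE=E\quad(Q\in\cP).
\]

(i) Fix $\varphi\in C(X)$ and put $\psi=E\varphi$. Consider the nonnegative continuous function
\[
\chi_Q(w)=\int(\psi(w')-\psi(w))^2\,Q(w,dw')=\bigl(Q(\psi^2)-2\psi\,Q\psi+\psi^2\bigr)(w).
\]
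It suffices to show that $E\chi_Q=0$, for then $\chi_Q$ vanishes on $D$. For $Q=E$ this follows from $E\psi=\psi$ and $E^2=E$. So $\psi$ is constant on $\supp E(w,\cdot)$, with value $\psi(w)$, for each $w\in D$. Consequently $E(\psi\zeta)=E(\psi\,E\zeta)$ for all $\zeta\in C(X)$. For general $Q$ we obtain
\[
E(\psi\,Q\psi)=E(\psi\,EQE\varphi)=E(\psi^2).
\]
Jensen's inequality gives $\psi^2\le E(\psi^2)$, so $EQ(\psi^2)\le EQE(\psi^2)=E(\psi^2)$. Hence $E\chi_Q\le0$.

(ii) Let $\varphi\ge0$ and $\psi=E\varphi$. By (i), on $D$ we have $E(\varphi\mathbf 1_{\{\psi=0\}})=\mathbf 1_{\{\psi=0\}}\psi=0$. Since $E^2=E$, the set $\{\varphi>0,\ \psi=0\}$ is null for every measure $E(h,\cdot)$. Let $\{\varphi>0\}$ run through a countable base of open sets. It follows that $E(h,\cdot)$ is carried by $D_0$.
\end{proof}

Fix such an operator $E=P_\mu$. Let $\varphi_0(w)=\exp(-|w|_2^2)$. The formula $\norm m_*^2=\iint\varphi_0(y'-y)\,dm\,dm$ defines a translation-invariant Hilbertian norm on finite signed measures. Define $\Delta\ge0$ by
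\[
\Delta(h)^2=E\varphi_0(0)-E\varphi_0(h)=\frac12\int_\Omega\int_B\norm{\kappa(x+h)-\kappa(x)}_*^2\,dx\,d\mu(\kappa).
\]
Then $\Delta$ is continuous, even and subadditive, so $T=\{\Delta=0\}$ is a closed subgroup of $X$. It consists of the vectors that are periods of $\mu$-almost every $\kappa$.

An admissible kernel has no period in $S$. Thus $T\cap S=\emptyset$. In particular $T$ contains no line, so $T$ is \emph{discrete}. By compactness,
\begin{equation}\label{eq:small}
\text{if $(w_n)$ is bounded and $\Delta(w_n)\to0$, then $\dist(w_n,T)\to0$.}
\end{equation}

Put $\wD=\overline{D+T}$. For a kernel with range $K$, put $\wK=\overline{K+T}$. We call a property \emph{typical} if it holds for $\mu$-almost every $\kappa$. A typical kernel is $T$-periodic and satisfies $K-K\subset D$, so that $\wK-\wK\subset\wD$. By Proposition~\ref{prop:idempotent}(i) with $Q=E$, its $h$-increments $w$ satisfy
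\begin{equation}\label{eq:isometric}
\Delta(w)=\Delta(h)\qquad(h\in\wD).
\end{equation}
Since $0\in D$, almost every $\supp\kappa(x)$ lies in a single coset of $T$. So a typical kernel defines a measurable map
\[
e:X\to X/T .
\]

\section{The structure of the minimal idempotent}\label{sec:structure}

We shall show that a typical kernel is affine along a subspace $V$ and discrete across it. We then exclude every possibility except $V=X$.

A \emph{continuum} is a compact connected set. For $\eta>0$, consider the linear span of the sets $C-C$, where $C\subset X$ runs over the continua of diameter at most $\eta$ with $C-C\subset\wD$. These subspaces decrease with $\eta$, so they equal a fixed subspace $V$ for all small $\eta$.

We need one result on isometries. It is the abelian case of a theorem of Kivioja and Le Donne.

\begin{theorem}[\cite{KL}]\label{thm:KL}
If a translation-invariant metric on $\R^k$ induces the usual topology, then its bijective isometries are affine.
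\end{theorem}

\begin{lemma}\label{lem:affine}
For a typical kernel there is an invertible linear map $L:V\to V$ such that, for every $v\in V$,
\[
e(x+v)=e(x)+Lv\qquad\text{for almost every }x .
\]
The sets $\wK$ and $\wD$ are invariant under translation by $V$.
\end{lemma}

\begin{proof}
We may assume that $k=\dim V\ge1$.

\smallskip
\emph{Step 1: continuity along $V$.}
For small $\eta$, choose continua $C_1,\dots,C_k\subset\wD\cap V$ of diameter at most $\eta$ that contain $0$ and linearly independent vectors $v_i\in C_i$. We show that $A=C_1+\dots+C_k$ has positive measure in $V$; compare \cite{BJJ}.

Join $0$ to $v_i$ by a path $\gamma_i:[0,1]\to V$ in the $\varepsilon$-neighbourhood of $C_i$. Extend it to $\R$ by $\gamma_i(s+1)=\gamma_i(s)+v_i$. The map $(s_i)\mapsto\sum\gamma_i(s_i)$ is a bounded continuous perturbation of a linear isomorphism, so it is onto $V$. Letting $\varepsilon\to0$ gives $V=A+\sum\Z v_i$. Thus $A$ has positive measure, and $A-A$ is a neighbourhood of $0$ in $V$.

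By \eqref{eq:isometric} and subadditivity, the $h$-increments $w$ with $h\in A-A$ satisfy $\Delta(w)\le2k\max_{\eta B}\Delta$. Together with \eqref{eq:upper} and \eqref{eq:small}, this shows that $e(x+h)-e(x)\to0$ in $X/T$, essentially uniformly in $x$, as $h\to0$ in $V$. By Fubini's theorem, after a change on a null set, $e$ is continuous on almost every coset of $V$.

\smallskip
\emph{Step 2: cosets are mapped onto cosets.}
For almost every $x$, lift $v\mapsto e(x+v)$ to a continuous map $F_x:V\to\wK$. It sends small balls to small continua whose differences lie in $\wD$. By the definition of $V$, its image lies in $F_x(0)+V$. Put $F=F_x-F_x(0)$, a map of $V$ into itself.

By admissibility and continuity, $F(v+u)-F(v)\in S+T$ for all $v\in V$ and $u\in S\cap V$. Let $c=\dist(0,S+T)>0$. For fixed $v$, the maps
\[
u\longmapsto F(v+su)-F(v+(s-1)u),\qquad\tfrac12\le s\le1,
\]
form a homotopy of $S\cap V$ in $V\setminus B(0,c)$. The map at $s=1/2$ is odd. By Borsuk's theorem, the map at $s=1$ has odd degree about each point of $V\cap B(0,c)$. So $F(V)$ contains $V\cap B(F(v),c)$ for every $v$, and $F$ is onto.

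It follows that $\wK$ is $V$-invariant. The set $\wD$ is the closure of the union of the sets $\wK-\wK$ over typical kernels, so it is $V$-invariant too. In particular $V\subset\wD$, and \eqref{eq:isometric} gives
\[
\Delta(F(v')-F(v))=\Delta(v'-v)\qquad(v,v'\in V).
\]

\smallskip
\emph{Step 3: $F$ is affine.}
Choose $\varepsilon>0$ with $T\cap2\varepsilon B=\{0\}$. Choose $\eta>0$ smaller than the minimum of $\Delta$ on $\{\varepsilon\le\norm w\le2\varepsilon\}$. Let $U$ be the component of $0$ in $\{v\in V:\Delta(v)<\eta\}$. It is open, symmetric and contained in $B(0,\varepsilon)$.

The map $F$ is injective on $v+U$, and by connectedness it sends this set into $F(v)+U$. The image is open by invariance of domain. It is relatively closed because $F$ preserves $\Delta$. So $F$ maps $v+U$ homeomorphically onto $F(v)+U$ for every $v$. Hence $F$ is a covering map of $V$, and therefore a homeomorphism.

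Define
\[
\varrho(v,v')=\inf\Bigl\{\sum\Delta(h_i):\ v'-v=\sum h_i,\ h_i\in U\Bigr\}.
\]
This dominates $\Delta(v'-v)$, and equals it when $v'-v\in U$. If $\sum\Delta(h_i)<\eta$, then the partial sums of the $h_i$ cannot leave $B(0,\varepsilon)$. So $\varrho$ is a translation-invariant metric inducing the usual topology. Since $F$ is a bijective isometry for $\varrho$, Theorem~\ref{thm:KL} shows that $F$ is an invertible linear map $L_x$.

Finally, let $u\in S$. For almost every $x$, the affine map $F_{x+u}-F_x$ takes values in $S+T$. This set meets each line in a countable set. Hence $L_{x+u}=L_x$. By Lemma~\ref{lem:basic}(i), $L_x$ is almost everywhere constant.
\end{proof}

\begin{lemma}\label{lem:across}
For a typical kernel, $\wK$ is a locally finite union of cosets of $V$.
\end{lemma}

\begin{proof}
Let $H=\overline{V+T}$. The set $\wK$ is $H$-invariant, so $H\subset\wD$. By the definition of $V$, the identity component of $H$ is $V$. It suffices to prove that $\wD\cap B(0,\eta_0)\subset H$ for some $\eta_0>0$.

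The closed set $\wK/H\subset X/H$ contains no nontrivial continuum. Otherwise it would contain an arbitrarily small one, and we could lift that to a small continuum in $\wK$ not contained in a coset of $V$. Thus compact subsets of $\wK/H$ are totally disconnected. In such a compact set, the diameters of $\varepsilon$-chains tend uniformly to $0$ with $\varepsilon$.

The span of $\wD\cap B(0,\eta)$ equals a fixed subspace $W$ for all $\eta\le\eta_0$, say. Fix $v\in W$. For $\eta\le\eta_0$, choose a basis of $W$ in $\wD\cap B(0,\eta)$ and round the coordinates of the points of the segment $[0,v]$. This gives a chain $0=z_0,\dots,z_m$ that stays within $d\eta$ of the segment, has $\norm{z_m-v}\le d\eta$, and has steps in $\wD\cap B(0,\eta)$.

Let $\bar e$ denote $e$ modulo $H$. For almost every $x$, \eqref{eq:upper} places the points $\bar e(x+z_j)$ in a compact subset of $\wK/H$ that does not depend on $\eta$. By \eqref{eq:isometric} and \eqref{eq:small}, they form an $\varepsilon$-chain, where $\varepsilon\to0$ with $\eta$. Letting $\eta\to0$ along a sequence, and using continuity of translation in measure, we obtain $\bar e(x+v)=\bar e(x)$ almost everywhere. This holds for typical kernels, so
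\[
\supp E(v,\cdot)\subset H\qquad(v\in W+T).
\]

Now let $w\in\wD\cap B(0,\eta_0)$. By Proposition~\ref{prop:idempotent}(ii), $w=\lim(w_n+t_n)$ with $w_n\in D_0$ and $t_n\in T$. For large $n$ we have $w_n+t_n\in W$. Hence $w_n\in\supp E(w_n,\cdot)\subset H$, and so $w\in H$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The subspace $V$ is not $\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $V=\{0\}$. By Lemma~\ref{lem:across}, a typical kernel has locally finite range $K$. If $D$ is bounded, then $K$ is finite. A measurable choice of $g(x)\in\supp\kappa(x)$ then contradicts Proposition~\ref{prop:discrete}(a).

So $D$ is unbounded. Let $N\subset S$ be the nonempty symmetric set of limits of $w_n/\norm{w_n}$, where $w_n\in D$ and $\norm{w_n}\to\infty$. We may take $w_n\in D_0$.

If $w\in D_0$ and $w'\in\supp E(w,\cdot)$, then $w\in\supp E(w',\cdot)$ by Proposition~\ref{prop:idempotent}(i). Hence $\norm{w'}\ge\norm w-2$. Let $v\in N$ and $m=\lfloor\norm{w_n}\rfloor$. Since $\norm{w_n-mv}=o(m)$, the $mv$-increments of a typical kernel have norm at least $m-o(m)$.

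Choose $y_j$ independently from $\kappa(x+jv)$. Then $y_m-y_0$ is a sum of $m$ unit vectors, and its norm is $m-o(m)$. A functional norming this sum is $1-o(1)$ on all but $o(m)$ of the summands. Since $X$ is uniformly convex,
\[
\sum_{j=0}^{m-2}\norm{y_{j+2}-2y_{j+1}+y_j}=o(m)
\]
uniformly. By stationarity all the terms have the same expectation, which must be $0$. So the $2v$-increments have norm $2$.

Fix a typical kernel. By Lemma~\ref{lem:straight} it is a map $g$, and there are unit vectors $\lambda(v)$ with
\[
g(x+v)=g(x)+\lambda(v)\qquad(v\in N)
\]
almost everywhere. In particular $K+\lambda(v)=K$.

If $v_1,v_2\in N$ are linearly independent, then so are $\lambda(v_1),\lambda(v_2)$. Otherwise, for one choice of sign, the $m(v_1\pm v_2)$-increments would have norm $2m$. This contradicts \eqref{eq:upper} for large $m$, since $\norm{v_1\pm v_2}<2$. But then $D\supset K-K$ contains a lattice of rank two, so $N$ contains all the unit vectors of a plane. Now $\lambda$ takes uncountably many values in the countable set $K-K$, which is absurd.

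Hence $N=\{\pm v\}$ for some $v$. Since $\Z\lambda(v)\subset D$, we have $\lambda(v)=\pm v$. Fix $k_0\in K$. Suppose that points $k_n\in K$ had distance tending to infinity from $k_0+\Z v$. Subtracting their nearest points in $k_0+\Z v$ would give $w_n\in D$ with $\norm{w_n}\to\infty$ and $\dist(w_n,\R v)\ge\norm{w_n}-1$. This contradicts $N=\{\pm v\}$. So $K$ lies within bounded distance of $\R v$, contrary to Proposition~\ref{prop:discrete}(b).
\end{proof}

We use the following observation twice. Let $\Sigma$ be the boundary of a convex body in $V$, and suppose that $\Sigma\subset S+T$. Only finitely many of the sets $Z_t=(S+t)\cap V$, $t\in T$, meet a bounded neighbourhood of $\Sigma$. Each is a point or the boundary of a convex body in $V$. Call $p\in\Sigma$ \emph{plain} if every $Z_t$ either misses $p$ or coincides with $\Sigma$ near $p$. \emph{The plain points form a dense open subset of $\Sigma$.} Indeed, the relative boundary of each closed set $Z_t\cap\Sigma$ is nowhere dense in $\Sigma$, and at its relatively interior points invariance of domain applies.

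\begin{lemma}\label{lem:full}
We have $V=X$.
\end{lemma}

\begin{proof}
Suppose that $\{0\}\ne V\ne X$, and fix a typical kernel. Choose $w_n\notin V$ with $w_n\to0$, and put $w_0=0$. Let
\[
S_n=\{u\in V:\norm{w_n+u}=1\}.
\]
After passing to a subsequence, $e(x+w_n)\to e(x)$ for almost every $x$. By Lemma~\ref{lem:across}, for large $n$ we have $e(x+w_n)=e(x)+z_n$ with $z_n\in V$ and $z_n\to0$. Admissibility and Lemma~\ref{lem:affine} show that, for almost every $x$,
\[
\Sigma=LS_0\subset S+T,\qquad\Sigma_n=LS_n+z_n\subset S+T .
\]
These sets bound convex bodies in $V$, and the bodies bounded by $\Sigma_n$ converge to the one bounded by $\Sigma$.

Choose $p\in\Sigma$ such that $p$ and $-p$ are both plain. Near these points, $(S+T)\cap V$ coincides with $\Sigma$. The ray from $0$ through $p$ meets $\Sigma_n$ at a point tending to $p$. For large $n$ this point lies in $\Sigma$, so it equals $p$. Likewise $-p\in\Sigma_n$.

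Thus there are $u,u'\in S_n$ with $u-u'=2L^{-1}p$. The unit vectors $w_n+u$ and $w_n+u'$ are at distance $2$, so they are opposite by strict convexity. This gives $w_n\in V$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stationary}
Every stationary law is carried by the linear isometries of $X$.
\end{proposition}

\begin{proof}
Consider first a typical kernel for $\mu$. By Lemmas~\ref{lem:affine} and \ref{lem:full}, $e(x)=Lx+b$ modulo $T$, and $LS\subset S+T$.

Two distinct translates of $S$ have no open piece in common. Indeed, at a smooth point $p$ of a piece common to $S+t$ and $S+t'$, strict convexity forces $p-t=-(p-t')$, and this determines $p$. By considering a plain point of $LS$, we find a nonempty relatively open set $W\subset S$ and $t_0\in T$ such that $LW$ meets $S+t$ only for $t=t_0$.

For $u\in W$, the $u$-increments of $\kappa$ lie in $S\cap(Lu+T)=\{Lu-t_0\}$. So $\kappa$ is a map $g$, and every element of $W-W$ is a period of $g-L$. The periods form a closed subgroup, and $W-W$ lies in no proper closed subgroup of $X$. Hence $g-L$ is constant. Admissibility gives $LS\subset S$, so $g$ is an isometry.

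It follows that $D=X$, and that $E(w,\cdot)$ is carried by the sphere of radius $\norm w$. Now let $\nu$ be any stationary law. By Proposition~\ref{prop:idempotent}(i), $P_\nu(w,\cdot)$ is carried by the same sphere. So for $\nu$-almost every kernel and all $u\in S$, the $2u$-increments have norm $2$. Lemma~\ref{lem:straight} completes the proof.
\end{proof}

\section{The rigidity theorems}\label{sec:rigidity}

A stationary average does not detect an isolated defect. We therefore use composition to reproduce such a defect throughout the space.

\begin{theorem}\label{thm:kernel}
Every admissible kernel is a surjective affine isometry.
\end{theorem}

\begin{proof}
Suppose that $\kappa^0$ is a counterexample, and let $\varphi(w)=\max\{0,2-\norm w\}/2$. By Lemma~\ref{lem:straight}, there is $h$ of norm $2$ for which $\kappa^0_\varphi(x,x+h)>0$ on a set of positive measure. By \eqref{eq:cont}, the same is true for all nearby $h$. So there is $0\le\rho\in C_c(X\times X)$, supported in $\{\norm{x'-x}>2\}$, such that
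\[
2c:=\int_B\iint\rho(x,x')\,\kappa^0_\varphi(x+t,x'+t)\,dx\,dx'\,dt>0 .
\]
For an admissible kernel $\kappa$ put
\[
s(\kappa)=\iint\rho(x,x')\,(\kappa(x)\otimes\kappa(x'))\{(y,y'):\norm{y'-y}\le2\}\,dx\,dx' .
\]
This function is upper semicontinuous on $\Omega$, vanishes at isometries, and is unchanged when the values of $\kappa$ are translated. By \eqref{eq:upper} and Fubini's theorem, for admissible $\kappa'$ we have
\begin{equation}\label{eq:monotone}
s(\kappa'\circ_t\kappa)\ge s(\kappa)\qquad\text{for almost every }t .
\end{equation}

For a linear isometry $A$, let $\kappa^A(x)=\kappa^0(A^{-1}x)$. The function $\Phi_A(y,y')=\int_B\kappa^A_\varphi(y+t,y'+t)\,dt$ is continuous, and
\[
\int_Bs(\kappa^A\circ_t\kappa)\,dt\ge\iint\rho(x,x')\iint\Phi_A(y,y')\,\kappa(x)(dy)\,\kappa(x')(dy')\,dx\,dx' .
\]
The right side is continuous in $\kappa\in\Omega$, and equals $2c$ at $\kappa=A$. So there is an open set $\cO\subset\Omega$, containing all linear isometries, with two properties. First, $s<c$ on $\cO$. Second, for each $\kappa\in\cO$ there is an admissible $\kappa'$ such that $s(\kappa'\circ_t\kappa)>c$ for a set of $t$ of positive measure.

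Let $\Lambda\subset X$ be finite, and start with any $\kappa\in\Omega$. Suppose that $\theta_z\kappa\in\cO$ for some $z\in\Lambda$. By the second property and Lemma~\ref{lem:compose}, we can replace $\kappa$ by a composition with another admissible kernel so that $s(\theta_z\kappa)>c$. By \eqref{eq:monotone}, we can do this without decreasing $s(\theta_{z'}\kappa)$ for any $z'\in\Lambda$. By the first property, the same $z$ is never treated twice. After finitely many steps, $\theta_z\kappa\notin\cO$ for all $z\in\Lambda$.

Let $\Lambda$ increase to a countable dense set, and use the compactness of $\Omega$. We obtain a kernel whose whole orbit lies in $\Omega\setminus\cO$. Averaging this orbit over large balls and passing to a limit gives a stationary law carried by $\Omega\setminus\cO$. This contradicts Proposition~\ref{prop:stationary}.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $X$ be a real strictly convex normed space with $2\le\dim X<\infty$. For all $\varepsilon,R>0$ there is $\delta>0$ with the following property. If $f:X\to X$ is Lebesgue measurable and
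\[
\bigl|\norm{f(x)-f(y)}-1\bigr|\le\delta\qquad\text{whenever }\norm{x-y}=1,
\]
then there is a surjective affine isometry $A$ of $X$ such that $\norm{f(x)-A(x)}\le\varepsilon$ for all $x\in B(0,R)$.
\end{theorem}

\begin{proof}
Suppose that maps $f_n$ are counterexamples with $\delta_n\to0$, and assume that $f_n(0)=0$. By Lemma~\ref{lem:basic}(i), they are uniformly bounded on bounded sets. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:kernel}, a subsequence converges as kernels to a surjective affine isometry. Composing with its inverse, we may assume that the limit is the identity. Since the limit is a map, $f_n\to\mathrm{id}$ locally in measure.

Choose $x_n\in B(0,R)$ with $\norm{f_n(x_n)-x_n}>\varepsilon$. We may assume that $x_n\to x$ and $f_n(x_n)\to y\ne x$. Since $\sigma*\sigma$ is absolutely continuous, a further subsequence satisfies
\[
f_n(x_n+u+u')\to x+u+u'\qquad\text{for $\sigma\otimes\sigma$-almost every }(u,u').
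\]

A point at distance one from all points of a sphere $z+S$ must equal $z$. For almost every $u$, each cluster point of $f_n(x_n+u)$ is at distance one from a dense subset of $x+u+S$. Hence $f_n(x_n+u)\to x+u$ for almost every $u$. Then $y$ is at distance one from a dense subset of $x+S$. So $y=x$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a real strictly convex normed space with $2\le\dim X<\infty$. Every Lebesgue measurable map $f:X\to X$ that preserves distance one is a surjective affine isometry.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:stable}, $f$ is a locally uniform limit of affine isometries. So it is an affine isometry, and it is onto because $\dim X<\infty$.
\end{proof}

This answers Question~\ref{q:Al} for measurable maps. On dense subsets, where step-isometries are usually studied, there may be no pair at distance exactly one. The following form of the theorem applies there and needs no measurability.

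\begin{corollary}\label{cor:dense}
Let $X$ be as in Theorem~\ref{thm:main}, and let $A\subset X$ be dense. Let $f:A\to X$ be any map such that $\norm{f(x_n)-f(y_n)}\to1$ whenever $x_n,y_n\in A$ and $\norm{x_n-y_n}\to1$. Then $f$ extends to a surjective affine isometry of $X$.
\end{corollary}

\begin{proof}
Fix $x_0,x_1\in A\cap B(0,R)$ and $\varepsilon>0$, and take $\delta$ from Theorem~\ref{thm:stable}. By hypothesis there is $\eta>0$ such that $|\norm{f(x)-f(y)}-1|\le\delta$ whenever $x,y\in A$ and $|\norm{x-y}-1|\le2\eta$.

Choose a countably valued Borel map $a:X\to A$ that fixes $x_0$ and $x_1$ and satisfies $\norm{a(x)-x}\le\eta$. Theorem~\ref{thm:stable} applies to $f\circ a$. It shows that $\norm{f(x_0)-f(x_1)}$ is within $2\varepsilon$ of $\norm{x_0-x_1}$. Hence $f$ is isometric. Its continuous extension to $X$ is affine and onto by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
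If $X$ is as in Theorem~\ref{thm:main} and contains $m$ points at mutual distance one, then its unit distance graph has no proper colouring by $m$ measurable sets. Otherwise, sending each colour class to one of these points would contradict the theorem.
\end{remark}

\begin{remark}
Neither strict convexity nor the bound $\dim X\ge2$ can simply be omitted. The coordinatewise integer part is a Borel map that preserves distance one on $\ell_\infty^d$ for every $d\ge1$. Measurability of $f$ is what allows us to treat it as a kernel, so the method gives no information about non-measurable maps.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Aleksandrov, \emph{Mappings of families of sets}, Soviet Math. Dokl. \textbf{11} (1970), 116--120.

\bibitem{ABD} N. Alon, M. Buci\'c and J. Davies, \emph{Hadwiger--Nelson problem for typical norms}, arXiv:2609.36220.

\bibitem{ABS} N. Alon, M. Buci\'c and L. Sauermann, \emph{Unit and distinct distances in typical norms}, arXiv:2302.09058.

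\bibitem{BBGLW} P. Balister, B. Bollob\'as, K. Gunderson, I. Leader and M. Walters, \emph{Random geometric graphs and isometries of normed spaces}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7361--7389.

\bibitem{BWZ} J. Balogh, M. Walters and A. Zs\'ak, \emph{Random geometric graphs in reflexive Banach spaces}, arXiv:2409.04237.

\bibitem{BJJ} T. Banakh, E. Jab\l o\'nska and W. Jab\l o\'nski, \emph{The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$}, Topol. Methods Nonlinear Anal. \textbf{54} (2019), 247--256.

\bibitem{BQ} F.~S. Beckman and D.~A. Quarles, Jr., \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.

\bibitem{BB} W. Benz and H. Berens, \emph{A contribution to a theorem of Ulam and Mazur}, Aequationes Math. \textbf{34} (1987), 61--63.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

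\bibitem{BJ} A. Bonato and J. Janssen, \emph{Infinite random geometric graphs}, Ann. Comb. \textbf{15} (2011), 597--617.

\bibitem{DP} E. DeCorte and O. Pikhurko, \emph{Spherical sets avoiding a prescribed set of angles}, Int. Math. Res. Not. IMRN (2016), 6095--6117.

\bibitem{dLG} K. de Leeuw and I. Glicksberg, \emph{Applications of almost periodic compactifications}, Acta Math. \textbf{105} (1961), 63--97.

\bibitem{Fa} K.~J. Falconer, \emph{The realization of distances in measurable subsets covering $\R^n$}, J. Combin. Theory Ser. A \textbf{31} (1981), 184--189.

\bibitem{Ge} Gy.~P. Geh\'er, \emph{A contribution to the Aleksandrov conservative distance problem in two dimensions}, Linear Algebra Appl. \textbf{481} (2015), 280--287.

\bibitem{HN} P. Hell and J. Ne\v set\v ril, \emph{The core of a graph}, Discrete Math. \textbf{109} (1992), 117--126.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, Berlin, 2012.

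\bibitem{KL} V. Kivioja and E. Le Donne, \emph{Isometries of nilpotent metric groups}, J. \'Ec. polytech. Math. \textbf{4} (2017), 473--482.

\bibitem{MU} S. Mazur and S. Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

\bibitem{RS} Th.~M. Rassias and P. \v Semrl, \emph{On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings}, Proc. Amer. Math. Soc. \textbf{118} (1993), 919--925.

\bibitem{WTL} R. Wang, L. Tang and J. Luo, \emph{Step-isometries on Banach spaces}, arXiv:2611.09463.

\end{thebibliography}

\end{document}
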